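\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathfrak A}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\Hd}{\mathcal H}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\e}{\mathbf e}
\newcommand{\spc}{\mathfrak s}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\CFlat}{\mathbb{CF}^-}
\newcommand{\HFlat}{\mathbb{HF}^-}
\newcommand{\CFm}{\mathbf{CF}^-}
\newcommand{\HFm}{\mathbf{HF}^-}

\begin{document}

\title{A short proof of the spectral sequence on lattice homology}
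\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ozsv\'ath, Stipsicz and Szab\'o deduced from the link surgery formula
that the lattice homology of a plumbing tree is the second page of a
spectral sequence converging to Heegaard Floer homology. We give a
shorter proof. Their use of large surgeries, $L$-spaces and knot lattice
homology is replaced by one observation: the Alexander grading belonging
to a meridian takes only two values.
\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer homology of a closed, oriented 3-manifold
\cite{OSz1, OSz2} is defined by counting holomorphic disks. For certain
negative definite plumbings, Ozsv\'ath and Szab\'o \cite{OSzplum} showed
that it can be read off from the intersection form. N\'emethi
\cite{Nem} extended their recipe to a homology theory, \emph{lattice
homology}, and conjectured that the two theories agree. The first
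relation between them valid for all trees was the following theorem of
Ozsv\'ath, Stipsicz and Szab\'o \cite[Theorem~1.1]{OSS}. In it both
theories are completed, with coefficients in $\F[[U]]$ for $\F=\Z/2\Z$,
and the framings are arbitrary.

\begin{thm}\label{thm:main}
Let $G$ be a plumbing tree of spheres, with boundary $Y_G$. There is a
spectral sequence $\{E_r\}_{r\geq 1}$ of $\F[[U]]$-modules such that:
\begin{itemize}
\item $E_2$ is isomorphic to the lattice homology $\HFlat(G)$.
\item The sequence converges to $\HFm(Y_G)$.
\item The sequence splits over the $\SpinC$ structures of $Y_G$,
  compatibly with the splittings of $\HFlat(G)$ and $\HFm(Y_G)$.
\item In a torsion $\SpinC$ structure, the isomorphism
  $E_2\cong\HFlat(G)$ preserves absolute Maslov gradings.
\item In a non-torsion $\SpinC$ structure, it preserves relative Maslov
  gradings.
\end{itemize}
\end{thm}

The purpose of this note is to simplify the proof. The spectral sequence
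is the one of \cite{OSS}: it comes from the cube filtration on the link
surgery complex of Manolescu and Ozsv\'ath \cite{MO}. As in \cite{OSS},
we take the surgery formula and its gradings as given. That formula
yields a spectral sequence for every framed link in $S^3$. The content
of Theorem~\ref{thm:main} is that for the link of a tree, the first page
is the lattice complex.

In \cite[Proposition~4.4]{OSS} the groups on the first page are found
from the large surgery theorem for links, together with the result of
\cite{OSzplum} that the relevant surgeries are $L$-spaces. The
differentials are then interpreted as cobordism maps, the framings are
made very negative, and the resulting case is quoted from a separate
paper on knot lattice homology \cite{OSSL}. Zemke \cite{Zlat} later
proved that $\HFlat(G)\cong\HFm(Y_G)$. His proof uses
\cite[Proposition~4.4]{OSS}, and also the bordered theory of
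\cite{Zbord}.

Besides the surgery formula, the argument below needs only the
definition and invariance of the link Floer complex, and the Floer
homology of $S^3$. The surgery complex places a link Floer complex on
each cube of the lattice, with maps to the faces of the cube. A leaf of
the tree corresponds to a meridian, whose Alexander grading takes two
consecutive values. No filtration level lies strictly between these
values, so one of the two face maps belonging to the leaf is a
quasi-isomorphism. Removing leaves one at a time, we find that each cube
maps quasi-isomorphically to one of its corners. This corner has minimal
weight, since otherwise the map to another corner would involve a
negative power of $U$. Both the groups and the differentials on the
first page follow.

\begin{rem}
It is familiar from \cite{OSzint} and \cite{MO} that a face map is an
equivalence once the filtration level is beyond the range of the
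Alexander grading; there it serves to truncate the surgery complex. Our
observation is that for a tree this applies to \emph{every} cube of
positive dimension. The local diagram in Lemma~\ref{lem:leaf} is modelled
on the usual diagram of the Hopf link \cite{OSzlinks}, and the
decomposition of a plumbing link into Hopf links is also the starting
point of \cite{Zlat}. For links already known to be $L$-space links,
Gorsky and N\'emethi \cite{GN} compute the relevant powers of $U$ in a
different way, from Alexander polynomials.
\end{rem}

Section~\ref{sec:back} sets up notation for plumbings, and
Section~\ref{sec:lattice} recalls the lattice complex. In
Section~\ref{sec:ss} we state the surgery formula and prove
Theorem~\ref{thm:main}. The new argument consists of
Lemma~\ref{lem:leaf} and Proposition~\ref{prop:page}.

\section{Background}\label{sec:back}

Let $G$ be a tree with vertex set $V$ and framings $m_v\in\Z$. Let $X_G$
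be the plumbed 4-manifold, $\sigma$ its signature, and
$Y_G=\partial X_G$. The vertices form a basis of $H_2(X_G;\Z)$, with
$v\cdot v=m_v$. For $u\neq v$, the product $u\cdot v$ is $1$ if $u$ and
$v$ are adjacent and $0$ otherwise. A subset $I\subset V$ will also
denote the class $\sum_{v\in I}v$. For $x\in H_2(X_G;\Z)$ we define
$x^*\in H^2(X_G;\Z)$ by $x^*(y)=x\cdot y$.

Let $\Char(G)$ be the set of $K\in H^2(X_G;\Z)$ with
$K(v)\equiv m_v \pmod 2$ for all $v$. Each such $K$ is the first Chern
class of a unique $\SpinC$ structure on $X_G$, whose restriction to
$Y_G$ is denoted $\spc_K$. All $\SpinC$ structures on $Y_G$ arise in
this way, and $\spc_K=\spc_{K'}$ exactly when $K'=K+2x^*$ for some $x$.
We write $d(\spc)$ for the greatest common divisor of the values of
$c_1(\spc)$ on $H_2(Y_G;\Z)$. It vanishes exactly when $\spc$ is
torsion.

The manifold $Y_G$ is surgery, with framings $m_v$, on a link
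$L=\bigcup_{v\in V}L_v$ in $S^3$. This link is a connected sum of Hopf
links, one for each edge, and we orient it so that
$\mathrm{lk}(L_u,L_v)=u\cdot v$ for $u\ne v$. For $E\subset V$ put
$L_E=\bigcup_{v\in E}L_v$.

Call $v\in E$ a \emph{leaf of $E$} if it has at most one neighbour in
$E$. Since $G$ has no cycles, every nonempty $E$ has a leaf $v$. The
link $L_E$ is then obtained from $L_{E-v}$ by adding a meridian of $L_u$
if $v$ has the neighbour $u\in E$, and by adding a split unknot if it
has none.

\section{Review of lattice homology}\label{sec:lattice}

We use the conventions of \cite{OSS}. A \emph{cube} is a pair $[K,E]$
with $K\in\Char(G)$ and $E\subset V$. Its \emph{corners} are the cubes
$[K+2I^*,\emptyset]$ for $I\subset E$. Set
\[
f(K,I)=\tfrac12\bigl(K(I)+I\cdot I\bigr),
\qquad
g(K,E)=\min_{I\subset E}f(K,I).
\]
Expanding the square gives
\begin{equation}\label{eq:f}
f(K,I\cup v)-f(K,I)=f(K+2I^*,v)\qquad\text{for } v\notin I.
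\end{equation}

\begin{defn}
The lattice homology $\HFlat(G)$ is the homology of the direct product
$\CFlat(G)=\prod_{[K,E]}\F[[U]]\cdot[K,E]$, with differential
\begin{equation}\label{eq:d}
\partial[K,E]=\sum_{v\in E}
\Bigl(U^{a_v}[K,E-v]+U^{b_v}[K+2v^*,E-v]\Bigr),
\end{equation}
where
\begin{equation}\label{eq:ab}
\begin{aligned}
a_v&=g(K,E-v)-g(K,E),\\
b_v&=f(K,v)+g(K+2v^*,E-v)-g(K,E).
\end{aligned}
\end{equation}
\end{defn}

The cubes with $\spc_K=\spc$ form a direct factor $\CFlat(G,\spc)$. For
torsion $\spc$, its Maslov grading is
\begin{equation}\label{eq:gr}
\gr\bigl(U^i[K,E]\bigr)
=-2i+2g(K,E)+|E|+\tfrac14\bigl(K^2-3\sigma-2|V|\bigr).
\end{equation}
For non-torsion $\spc$ the same formula defines a relative
$\Z/d(\spc)$-grading, with $\frac14\bigl((K+2x^*)^2-K^2\bigr)$ read as
$K(x)+x\cdot x$. When $x=v$ this number is $2f(K,v)$. So by
\eqref{eq:ab}, in either case each individual term on the right of
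\eqref{eq:d} has grading one less than $[K,E]$.

\section{The spectral sequence}\label{sec:ss}

\subsection{Link Floer complexes and the surgery formula}

This subsection collects the results that we quote. They hold for all
framed links in $S^3$.

Let $R=\F[[U_v : v\in V]]$, regarded as an $\F[[U]]$-algebra through any
one of its variables. A \emph{diagram for $L_E$} is an admissible
Heegaard diagram $\Hd$ of $S^3$ with a pair of basepoints $w_v,z_v$
representing $L_v$ for each $v\in E$, and a free basepoint $w_v$ for
each $v\in V-E$. Here admissible means that the only nonnegative
periodic domain with multiplicity zero at all the $w_v$ is zero.

The complex $\CFm(\Hd)$ is the free $R$-module on the intersection
points $\x$, and its differential counts a disk $\phi$ with weight
$\prod_v U_v^{n_{w_v}(\phi)}$. Its homology is $\F[[U]]$, with each
$U_v$ acting as $U$. It has a Maslov grading in which $U_v$ has degree
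$-2$ and the homology is generated in degree $0$. The word
\emph{homogeneous} will refer to this grading, and a homogeneous map may
have nonzero degree.

Each $\x$ also has an Alexander grading $(A_v(\x))_{v\in E}$ in the set
\[
\HH(L_E)=\prod_{v\in E}
\bigl(\Z+\tfrac12\mathrm{lk}(L_v,L_{E-v})\bigr).
\]
It is normalized by the symmetry of link Floer homology, and it
satisfies
\begin{equation}\label{eq:alex}
A_v(\x)-A_v(\y)=n_{z_v}(\phi)-n_{w_v}(\phi)
\end{equation}
for every domain $\phi$ from $\x$ to $\y$. For $s\in\HH(L_E)$, the
filtration level $\A(\Hd,s)\subset\CFm(\Hd)$ is the subcomplex with
$R$-basis
\[
\x_s=\prod_{v\in E}U_v^{\max(A_v(\x)-s_v,\,0)}\cdot\x .
\]

Let $v\in E$, let $\e_v$ be the corresponding unit vector, and let $N$
be a large integer. Define chain maps
\[
\I^{\pm v}\colon\A(\Hd,s)\to\A(\Hd,s\pm N\e_v)
\]
by taking $\I^{+v}$ to be the inclusion and $\I^{-v}$ to be
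multiplication by $U_v^N$. In terms of the bases,
\begin{equation}\label{eq:I}
\I^{\pm v}(\x_s)=U_v^{\max(\pm(A_v(\x)-s_v),\,0)}\cdot\x_{s\pm N\e_v}.
\end{equation}
As based complexes the targets are independent of $N$; in \cite{MO} they
are written with $s_v=\pm\infty$.

The graded, filtered chain homotopy type of $\CFm(\Hd)$ over $R$ does
not depend on the diagram for $L_E$; see \cite[Section~4]{OSzlinks} and
\cite[Section~3]{MO}. A filtered $R$-linear map commutes with inclusions
and with multiplication by $U_v^N$. Hence, up to homogeneous
isomorphisms, \emph{the maps induced by $\I^{\pm v}$ on homology can be
computed in any diagram for $L_E$.}

We state the surgery formula with its pieces indexed by cubes. Define
$s(K,E)\in\HH(L_E)$ by
\[
s(K,E)_v=\tfrac12\bigl(K(v)+v\cdot E\bigr)\qquad(v\in E).
\]
In particular, $s(K,\{v\})=f(K,v)$.

\begin{thm}[The link surgery formula]\label{thm:surgery}
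There are diagrams $\Hd^E$ for the links $L_E$ such that the module
\[
\C=\prod_{[K,E]}\A[K,E],\qquad\text{where }
\A[K,E]=\A\bigl(\Hd^E,s(K,E)\bigr),
\]
has an $R$-linear differential $D=D_0+D_1+\dots+D_{|V|}$, in which $D_k$
lowers $|E|$ by $k$, with the following properties.
\begin{enumerate}
\item[(a)] $D_0$ is the product of the differentials of the factors. The
components of $D_1$ are chain maps
\[
\begin{aligned}
\Phi^{+v}&\colon\A[K,E]\to\A[K,E-v],\\
\Phi^{-v}&\colon\A[K,E]\to\A[K+2v^*,E-v]
\end{aligned}
\]
for $v\in E$. The map $\Phi^{\pm v}$ is $\I^{\pm v}$ followed by a
homogeneous chain homotopy equivalence.
\item[(b)] For $u\neq v$ and each of the four choices of signs,
$\Phi^{\pm u}$ and $\Phi^{\pm v}$ commute up to chain homotopy.
\item[(c)] The cubes with $\spc_K=\spc$ form a direct factor $\C_\spc$
of the complex $\C$. It has a relative $\Z/d(\spc)$-grading, equal on
each $\A[K,E]$ to the Maslov grading up to a shift, in which $D$ and
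each $\Phi^{\pm v}$ have degree $-1$. There is an isomorphism
$H_*(\C_\spc)\cong\HFm(Y_G,\spc)$ of relatively graded
$\F[[U]]$-modules.
\item[(d)] If $\spc$ is torsion, this grading lifts to a $\Q$-grading in
which each $H_*(\A[K,\emptyset])$ is generated in degree
$\frac14(K^2-3\sigma-2|V|)$. The isomorphism in {\rm (c)} then preserves
absolute gradings.
\end{enumerate}
\end{thm}

Parts (a)--(c) are the construction of \cite[Section~9]{MO} and
\cite[Theorem~9.6]{MO}; the homotopies in (b) are the components of
$D_2$. Part (d) is the normalization used in \cite{OSS}. It is the case
$E=\emptyset$ of Zemke's formula for the absolute grading on the link
surgery complex \cite[Section~10]{Zsurg}.

To compare notations, recall that \cite{MO} indexes the factors by a
sublink $M\subset L$ and an element $s\in\HH(L)$. We have put $L-M=L_E$
and $K(v)=2s_v-v\cdot V$. Adding the framing vector $\Lambda_v$ to $s$
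then adds $2v^*$ to $K$, and the reduction $\psi^M(s)$ becomes $s(K,E)$.
Some conventions use $-K$ in place of $K$. This makes no difference,
because $\HFm$ is invariant under conjugation of $\SpinC$ structures.

\subsection{Removing a leaf}

Write $H[K,E]$ for the homology of $\A[K,E]$, and $\Phi^{\pm v}_*$ for
the induced maps.

\begin{lem}\label{lem:leaf}
Let $[K,E]$ be a cube and let $v$ be a leaf of $E$.
\begin{enumerate}
\item At least one of the maps $\Phi^{+v}_*$, $\Phi^{-v}_*$ on $H[K,E]$
is an isomorphism.
\item If $E=\{v\}$, then $\Phi^{\pm v}_*$ is
$U_v^{\max(\mp f(K,v),\,0)}$ times a homogeneous isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem~\ref{thm:surgery}(a) it suffices to prove these statements
for $\I^{\pm v}$, and we may do so in any diagram for $L_E$. We will
find one in which the values of $A_v$ differ by at most $1$. Since $s_v$
lies in the same coset of $\Z$ as these values, either
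$s_v\geq A_v(\x)$ for all $\x$, or $s_v\leq A_v(\x)$ for all $\x$. By
\eqref{eq:I}, one of $\I^{\pm v}$ then carries a basis to a basis, which
proves~(1).

Suppose first that $v$ has no neighbour in $E$. Take a diagram for
$L_{E-v}$ and put $z_v$ next to the free basepoint $w_v$. Then $A_v$ is
constant by \eqref{eq:alex}. If $E=\{v\}$, the constant is $0$ by
symmetry and $s_v=f(K,v)$, so (2) follows from \eqref{eq:I}.

Suppose now that $v$ has the neighbour $u\in E$. Take an admissible
Heegaard diagram of $L_{E-v}$ whose free basepoints are indexed by
$V-E$. Draw a small circle around $z_u$ and mark two points $w_v,z_v$ on
it. Thicken the two arcs between these points to thin disks $B_\alpha$
and $B_\beta$, which overlap in one bigon around $w_v$ and one around
$z_v$. Add $\partial B_\alpha$ to the $\alpha$-curves and
$\partial B_\beta$ to the $\beta$-curves. The new link component is
isotopic to the small circle, which is a meridian of $L_u$. With
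$w_v,z_v$ labelled to give the correct orientation, the new diagram
represents $L_E$.

This diagram is admissible. Indeed, a nonnegative periodic domain
missing the $w$-basepoints has the form $P+aB_\alpha+bB_\beta$, where
$P$ is a periodic domain of the old diagram. Looking outside
$B_\alpha\cup B_\beta$ shows that $P$ is nonnegative and misses the old
$w$-basepoints, so $P=0$. Then $a,b\geq0$, and the multiplicity $a+b$ at
$w_v$ is zero.

The two new curves miss the old ones and meet each other in four points,
two on each boundary circle of the annulus $B_\alpha\cup B_\beta$. So
the new generators are the $\x\times p$, where $\x$ is an old generator
and $p$ is one of the four points. We apply \eqref{eq:alex} three times.
\begin{itemize}
\item Any two old generators are joined by an old domain, and such a
domain has equal multiplicities at $w_v$ and $z_v$. Hence
$A_v(\x\times p)$ depends only on $p$.
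\item Each boundary circle of the annulus consists of one $\alpha$-arc
and one $\beta$-arc, and it bounds a disk containing both or neither of
$w_v,z_v$. Hence the two points on that circle give the same value of
$A_v$.
\item The bigon around $w_v$ joins an inner point to an outer point, and
it misses $z_v$. Hence the inner and outer values differ by $1$.
\end{itemize}
Thus $A_v$ takes two consecutive values, as required.
\end{proof}

\subsection{The first page}

\begin{prop}\label{prop:page}
For every cube, $H[K,E]\cong\F[[U]]$, with each $U_v$ acting as $U$. Its
homogeneous generator $h[K,E]$ satisfies
\[
\Phi^{+v}_*h[K,E]=U^{a_v}h[K,E-v],\qquad
\Phi^{-v}_*h[K,E]=U^{b_v}h[K+2v^*,E-v]
\]
for all $v\in E$.
\end{prop}

\begin{proof}
For $I\subset E$ consider the map to the corresponding corner,
\[
\rho_I=\rho_I^{K,E}\colon H[K,E]\to H[K+2I^*,\emptyset]\cong\F[[U]].
\]
It is the composite of the maps $\Phi^{-v}_*$ for $v\in I$ and
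$\Phi^{+v}_*$ for $v\in E-I$. By Theorem~\ref{thm:surgery}(b), the order
of composition is irrelevant.

Remove the elements of $E$ one leaf at a time, always choosing a sign
provided by Lemma~\ref{lem:leaf}(1). This gives a subset $J\subset E$
for which $\rho_J$ is an isomorphism of $R$-modules, and the first
assertion follows. The homogeneous generator is unique because
$\F=\Z/2\Z$. Using these generators, we view all our maps as elements of
$\F[[U]]$. A homogeneous isomorphism is then equal to $1$, so
$\rho_J=1$.

Let $v\in E-I$. Removing $v$ last, we see that $\rho_I$ and
$\rho_{I\cup v}$ are one and the same map
$H[K,E]\to H[K+2I^*,\{v\}]$, followed by $\Phi^{+v}_*$ and $\Phi^{-v}_*$
respectively. Lemma~\ref{lem:leaf}(2) and \eqref{eq:f} therefore give,
in the field of Laurent series,
\[
\rho_{I\cup v}=U^{f(K+2I^*,v)}\rho_I=U^{f(K,I\cup v)-f(K,I)}\rho_I .
\]
So $U^{-f(K,I)}\rho_I$ does not depend on $I$, and
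$\rho_I=U^{f(K,I)-f(K,J)}$. Every $\rho_I$ lies in $\F[[U]]$, so
$f(K,J)$ is the minimum $g(K,E)$. That is,
\begin{equation}\label{eq:rho}
\rho_I^{K,E}=U^{f(K,I)-g(K,E)}.
\end{equation}

Finally, for any $v\in E$, removing $v$ first gives
\[
\rho_\emptyset^{K,E}=\rho_\emptyset^{K,E-v}\circ\Phi^{+v}_*,
\qquad
\rho_{\{v\}}^{K,E}=\rho_\emptyset^{K+2v^*,E-v}\circ\Phi^{-v}_* .
\]
By \eqref{eq:rho} these equations read
\[
U^{-g(K,E)}=U^{-g(K,E-v)}\,\Phi^{+v}_*,
\qquad
U^{f(K,v)-g(K,E)}=U^{-g(K+2v^*,E-v)}\,\Phi^{-v}_* .
\]
Comparing with \eqref{eq:ab}, we get $\Phi^{+v}_*=U^{a_v}$ and
$\Phi^{-v}_*=U^{b_v}$.
\end{proof}

\begin{prop}\label{prop:gr}
The correspondence $[K,E]\mapsto h[K,E]$ preserves the relative Maslov
grading in every $\SpinC$ structure, and the absolute Maslov grading in
every torsion one.
\end{prop}

\begin{proof}
Fix $\spc$. For a cube with $\spc_K=\spc$, let $\epsilon[K,E]$ be the
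degree of $h[K,E]$ in $\C_\spc$ minus $\gr[K,E]$. For torsion $\spc$
this is a rational number. Otherwise it is an element of $\Z/d(\spc)$,
once we choose origins for the two relative gradings.

The maps $\Phi^{\pm v}$ and the individual terms of \eqref{eq:d} have
degree $-1$, and by Proposition~\ref{prop:page} they involve the same
powers of $U$. Therefore
\[
\epsilon[K,E-v]=\epsilon[K,E]=\epsilon[K+2v^*,E-v]\qquad(v\in E).
\]
These relations connect $[K,E]$ to $[K,\emptyset]$, and $[K,\emptyset]$
to $[K+2v^*,\emptyset]$ for every $v\in V$. So they connect all the
cubes belonging to $\spc$, and $\epsilon$ is constant. For torsion
$\spc$ we have $\epsilon[K,\emptyset]=0$, by \eqref{eq:gr} and
Theorem~\ref{thm:surgery}(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Filter $\C$ by $|E|$. The filtration is finite, so its spectral sequence
converges to $H_*(\C)$. By Theorem~\ref{thm:surgery}(c), the sequence is
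the product of the spectral sequences of the complexes $\C_\spc$, and
these converge to the groups $\HFm(Y_G,\spc)$.

Homology commutes with direct products, so $E_1=\prod_{[K,E]}H[K,E]$,
with the differential induced by $D_1$. By Proposition~\ref{prop:page},
the map $[K,E]\mapsto h[K,E]$ is an isomorphism of chain complexes from
$\CFlat(G)$ to $E_1$. It takes $\CFlat(G,\spc)$ to the first page of
$\C_\spc$. Passing to homology gives $\HFlat(G)\cong E_2$, compatibly
with the splittings. The two statements about gradings follow from
Proposition~\ref{prop:gr}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GN}
E.~Gorsky and A.~N\'emethi, \emph{Lattice and Heegaard Floer homologies
of algebraic links}, Int. Math. Res. Not. (2015); arXiv:1301.7636.

\bibitem{MO}
C.~Manolescu and P.~Ozsv\'ath, \emph{Heegaard Floer homology and integer
surgeries on links}, Geom. Topol. \textbf{29} (2025), 2783--3062.

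\bibitem{Nem}
A.~N\'emethi, \emph{Lattice cohomology of normal surface singularities},
Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 507--543.

\bibitem{OSS}
P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o, \emph{A spectral sequence on
lattice homology}, Quantum Topol. \textbf{5} (2014); arXiv:1206.1654.

\bibitem{OSSL}
P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o, \emph{Knot lattice homology in
$L$-spaces}, J. Knot Theory Ramifications \textbf{25} (2016);
arXiv:1207.3889.

\bibitem{OSzplum}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Floer homology of plumbed
three-manifolds}, Geom. Topol. \textbf{7} (2003), 185--224.

\bibitem{OSz1}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and topological
invariants for closed three-manifolds}, Ann. of Math. \textbf{159}
(2004), 1027--1158.

\bibitem{OSz2}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold
invariants: properties and applications}, Ann. of Math. \textbf{159}
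(2004), 1159--1245.

\bibitem{OSzint}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and integer
surgeries}, Algebr. Geom. Topol. \textbf{8} (2008), 101--153.

\bibitem{OSzlinks}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks, link invariants
and the multi-variable Alexander polynomial}, Algebr. Geom. Topol.
\textbf{8} (2008), 615--692.

\bibitem{Zbord}
I.~Zemke, \emph{Bordered manifolds with torus boundary and the link
surgery formula}, arXiv:2109.11520.

\bibitem{Zlat}
I.~Zemke, \emph{The equivalence of lattice and Heegaard Floer homology},
Duke Math. J. \textbf{174} (2025); arXiv:2111.14962.

\bibitem{Zsurg}
I.~Zemke, \emph{A general Heegaard Floer surgery formula},
arXiv:2308.15658.

\end{thebibliography}

\end{document}
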